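\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\homfly}{HOMFLY-PT}
\newcommand{\link}{\mathcal{L}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\surg}{\mathcal{F}}
\newcommand{\skein}{\mathcal{C}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\sln}{\mathfrak{sl}_N}

\begin{document}

\title[HOMFLY-PT is \#P-hard for tunnel number one knots]
{The HOMFLY-PT polynomial is \#P-hard\\ for tunnel number one knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jones and HOMFLY-PT polynomials are both \#P-hard, and both are
fixed-parameter tractable in the treewidth of a link diagram. We show that
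they behave very differently when the diagram is replaced by a triangulation
of the 3-sphere that contains the link. The Jones polynomial can be computed
in polynomial time for each fixed treewidth, although it is W[1]-hard in this
parameter. The HOMFLY-PT polynomial is \#P-hard for bounded treewidth, and
indeed for knots of tunnel number one. Away from roots of unity, we determine
exactly which of its evaluations remain tractable.
\end{abstract}

\maketitle

\section{Introduction}

The Jones polynomial and its two-variable generalisation, the \homfly\
polynomial, are standard tools for telling links apart, and both are \#P-hard
to compute \cite{jvw}. One would like to know which structural properties of a
link make them tractable, and whether the answer is the same for both.

When structure is measured by the treewidth of a diagram, the two behave alike.
Makowsky \cite{makowsky} proved that the Jones polynomial is fixed-parameter
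tractable in this parameter, and Burton \cite{burton} proved the same for
\homfly. Similar algorithms exist for the quantum invariant of any fixed
representation \cite{maria,li}.

However, diagrams can be a poor measure of topological complexity. Every
diagram of the $(a,b)$ torus knot has treewidth $\Omega(\min(a,b))$
\cite{dpss,lunel}, and yet this knot lies in a triangulation of the 3-sphere
whose treewidth is bounded by an absolute constant. The reason is that a tree
decomposition of a diagram cuts space along spheres, whereas a triangulation
can be cut along surfaces of any genus. The treewidth of triangulations is the
usual parameter for 3-manifold algorithms, and for closed orientable manifolds
its minimum is at most linear in the Heegaard genus \cite{huszar} and in the
hyperbolic volume \cite{mariapurcell}. It is therefore natural to ask whether
the theorems of Makowsky and Burton survive the passage from diagrams to
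triangulations. The known algorithm for Turaev--Viro invariants \cite{bms} does
not answer this, since for a link exterior those invariants give only sums of
squared absolute values of coloured Jones polynomials \cite{dky}.

Our first main result is that Burton's theorem does not survive, even in the
weak form of a polynomial time algorithm for each fixed treewidth. We prove
that computing the \homfly\ polynomial is \#P-hard for \emph{$(1,1)$-knots}
(Theorem~\ref{t-hard}). These are the knots with one bridge over an unknotted
torus. They have tunnel number at most one, and they lie in triangulations of
uniformly bounded treewidth. They form the first natural family beyond the
two-bridge knots and the torus knots, for which the polynomial is easy to
compute \cite{burton,jones}. The proof also gives hardness for the links of
plane curve singularities.

Our second main result is that Makowsky's theorem does survive in the weak
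form. Given an $n$-crossing link and a triangulation $\tri$ of treewidth $k$
that contains it, we compute the Jones polynomial in time
$n^{O(k)}\cdot\poly(|\tri|)$. The same holds for the $\sln$ polynomial with any
fixed $N$ (Theorem~\ref{t-alg}). The exponent cannot be made independent of $k$
unless $\mathrm{FPT}=\mathrm{W}[1]$ (Theorem~\ref{t-w1}). The picture is now
as follows.
\[
\begin{array}{l|l|l}
\text{Treewidth $k$ of} & \text{Jones} & \text{\homfly}\\ \hline
\text{a diagram} & \text{FPT \cite{makowsky}} & \text{FPT \cite{burton}}\\
\text{a triangulation} & \text{in P for fixed $k$; W[1]-hard} &
\text{\#P-hard for fixed $k$}
\end{array}
\]
To our knowledge, the $(1,1)$-knots are the first natural class on which one of
these polynomials is known to be tractable and the other \#P-hard.

We finish by locating the boundary between the two behaviours, in the style of
Jaeger, Vertigan and Welsh \cite{jvw}. Fix an algebraic point
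$(\alpha,z)=(\alpha,q-q^{-1})$, where $q$ is not a root of unity. For bounded
treewidth, evaluating \homfly\ at this point takes polynomial time if
$\alpha=\pm q^N$ for some integer $N$, and is \#P-hard otherwise
(Theorem~\ref{t-points}). We do not settle the case where $q$ is a root of
unity.

Several ingredients are borrowed. The formula in Section~\ref{s-tori} is a
version of the torus knot operators of
\cite{llr,rossojones,mortonsamuelson}. Our way of hiding a packing problem in
it is modelled on the hardness proofs for characters of symmetric groups
\cite{hepler,ipp}, and interpolation by twisting goes back to \cite{jvw}. The
algorithm combines Roberts' chain-mail construction \cite{roberts}, extended to
embedded links as in \cite{martins}, with tensor contraction as in
\cite{maria}.

Throughout, \#P-hardness refers to polynomial time Turing reductions, and every
component of a diagram is assumed to meet a crossing. Our algorithms receive
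the triangulation as part of their input; we make no claim about finding one.

\section{Background}

Links are oriented and lie in the oriented 3-sphere. The \emph{\homfly\
polynomial} $P(\link)$ takes the value $1$ on the unknot, and satisfies
\begin{equation}\label{e-skein}
\alpha P(\link_+)-\alpha^{-1}P(\link_-)=zP(\link_0)
\end{equation}
whenever $\link_+$, $\link_-$ and $\link_0$ have a positive crossing, a negative
crossing and the oriented smoothing in one place, and agree elsewhere. We write
\[
z=q-q^{-1},\qquad \delta=(\alpha-\alpha^{-1})/z,\qquad
[j]=(q^j-q^{-j})/z .
\]
The \emph{$\sln$ polynomial} $P_N(\link)$ is obtained by setting $\alpha=q^N$.
Up to a change of variable, $P_2$ is the Jones polynomial.

For an $n$-crossing diagram, the skein-template algorithm
\cite{kauffman,burton} writes $P$ as a sum of terms
$\pm z^i\alpha^j\delta^{c-1}$ with $0\le i\le n$, $|j|\le 2n$ and
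$1\le c\le 2n$. Hence the exponents of $\alpha$ in $P$ have absolute value at
most $4n$, and the exponents of $q$ in $P_N$ have absolute value at most $4Nn$.

The \emph{writhe} $w$ of a framed link is the sum of the crossing signs in any
diagram that shows the framing. We put $H(\link)=\alpha^w\delta P(\link)$, and
write $H_N$ for its value at $\alpha=q^N$. This invariant satisfies
$H(\link_+)-H(\link_-)=zH(\link_0)$.

For treewidth, nice tree decompositions and W[1]-hardness we refer to
\cite{cygan}.

\begin{definition}[Instance]
A \emph{triangulation for} $\link$ is a set $\tri$ of tetrahedra whose faces
are glued in pairs to form the oriented 3-sphere, together with disjoint
oriented cycles of edges that form a copy of $\link$. Its \emph{treewidth} is
that of its dual graph, which has a node for each tetrahedron and an arc for
each gluing. An \emph{instance of width $k$} consists of a diagram and a
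triangulation of treewidth at most $k$, which are promised to describe the same
link.
\end{definition}

The diagram is included because a triangulation can be exponentially smaller
than the polynomial that we wish to output.

\begin{definition}[Word]
Let $\Sigma$ be the standard Heegaard surface of genus $g$ in $S^3$. Suppose
that a link in the collar $\Sigma\times[0,1]$ meets each level in at most $2b$
points. Then it can be written as a stack of \emph{letters}: these are fixed
generators of the braid groups of $\Sigma$, and cups and caps that join two
adjacent points in a fixed disc. We call such a stack a \emph{word} of genus
$g$ and \emph{girth} $2b$.

A \emph{$(1,1)$-word} is a word of genus one that consists of a cup, a
two-strand braid and a cap. The knots described by such words are the
\emph{$(1,1)$-knots}; they have tunnel number at most one \cite{doll}.
\end{definition}

We build all of our triangulations from blocks. A \emph{block} is a compact
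oriented 3-manifold containing a (possibly empty) tangle, with each boundary
component identified with a standard surface with marked points.

\begin{lemma}\label{l-blocks}
Fix a finite set of blocks. Suppose that $(S^3,\link)$ is given as a union of
$m$ copies of these blocks, glued along boundary components in the pattern of a
tree. Then in polynomial time we can build a triangulation for $\link$ with
$O(m)$ tetrahedra and bounded treewidth.

In particular, a word of length $m$ can be converted in polynomial time into an
instance of bounded width with $O(m^2)$ crossings. The constants depend only on
the genus and girth, and are computable from them.
\end{lemma}

\begin{proof}
Triangulate each standard surface once, with the marked points as vertices.
Extend this over each block, with the tangle in the 1-skeleton. These
triangulations glue together. We obtain a tree decomposition by using one bag
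for the tetrahedra of each block, and one bag for the tetrahedra of each pair
of adjacent blocks.

For a word, the blocks are the letters and the two handlebodies. If we take
$\Sigma$ to be polyhedral then each letter can be drawn with a bounded number
of line segments. A generic projection therefore has $O(m^2)$ crossings.
\end{proof}

\section{Links on nested tori}\label{s-tori}

Our reductions rest on an explicit formula for a simple family of links. In
this section we derive the formula and give an example.

Let $V$ be an unknotted solid torus, and let $T=\partial V$. For coprime
integers $a,b\ge0$, the \emph{curve of class $(a,b)$} is the straight closed
curve in $T$ that runs $a$ times along the core and $b$ times around the
meridian, framed by $T$. The meridian is oriented to link the core positively.

\begin{definition}
The link $\link(u_1,\ldots,u_r)$ consists of curves of classes
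$u_1,\ldots,u_r$ on $r$ nested copies of $T$, listed from the inside out.
\end{definition}

These links have short words. Choose points $p,p'\in T$ joined by a very short
segment of slope $-1$. Let $\beta_u$ be the braid in which $p$ stays still
while $p'$ runs once along the straight curve of class $u=(a,b)$. This curve
meets the segment only at $p'$. So if we close $\beta_u$ with a cup and a cap
along the segment, the result is isotopic in $T\times[0,1]$ to the curve of
class $u$. We can read off a word for $\beta_u$ of length $O(a+b)$ from the
places where the curve crosses the meridian and longitude through $p$. Stacking
these closed braids gives a word for $\link(u_1,\ldots,u_r)$ of genus one and
girth two.

We now recall the skein theory of the solid torus. Consider linear combinations
of framed links in $V$ modulo the local relations satisfied by $H$, with every
$q^j-q^{-j}$ inverted. Let $\skein$ be the span of the closed braids. We write
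$s_\lambda$ for Schur functions and $p_j$ for power sums. For a cell $x$ of a
partition, $c(x)$ is its column minus its row and $h(x)$ is its hook length. We
put $c(\lambda)=\sum_{x\in\lambda}c(x)$.

\begin{theorem}[Aiston, Lukac and Morton \cite{aiston,lukac,mortonlukac}]
\label{t-skein}
One can identify $\skein$ with the ring of symmetric functions so that the
following hold.
\begin{enumerate}
\item Placing two links in parallel solid tori multiplies their classes, and
the core has class $p_1$.
\item Adding a meridian multiplies $s_\lambda$ by
$\delta+\alpha z\sum_{x\in\lambda}q^{2c(x)}$.
\item A full positive twist $\theta$ of $V$ multiplies $s_\lambda$ by
$\alpha^{|\lambda|}q^{2c(\lambda)}$.
\item In $S^3$ we have $\displaystyle H(s_\mu)=\prod_{x\in\mu}
\frac{\alpha q^{c(x)}-\alpha^{-1}q^{-c(x)}}{q^{h(x)}-q^{-h(x)}}$.
\item Let $\langle F,G\rangle$ be the value of $H$ on the positive, zero-framed
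Hopf link with its components decorated by $F,G\in\skein$. Then
$\langle F,s_\mu\rangle=H(s_\mu)\,\phi_\mu(F)$, where $\phi_\mu$ is the ring
homomorphism with
\[
\phi_\mu(p_j)=\frac{\alpha^j-\alpha^{-j}}{q^j-q^{-j}}
+\alpha^j(q^j-q^{-j})\sum_{x\in\mu}q^{2jc(x)}.
\]
\end{enumerate}
\end{theorem}

Put $\rho_j=(N+1)/2-j$ for $1\le j\le N$. Taking $\mu$ to be empty in~(5), we
see that $H_N(F)$ is the value of $F$ at the $N$ variables
$q^{2\rho}=(q^{N-1},q^{N-3},\ldots,q^{1-N})$.

Now fix classes $u_i=(a_i,b_i)$ for $1\le i\le r$. An \emph{assignment} is a
map $f\colon\{1,\ldots,r\}\to\{1,\ldots,N\}$, which we think of as placing item
$i$ in bin $f(i)$. The \emph{load} $\ell_j$ of bin $j$ is the sum of the $a_i$
with $f(i)=j$. We write $\ell^{<i}$ for the sum of the $a_{i'}$ with $i'<i$ and
$f(i')=f(i)$.

\begin{lemma}\label{l-formula}
We have $H_N(\link(u_1,\ldots,u_r))=\sum_f q^{E(f)}D(f)$, summed over all
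assignments, where
\[
E(f)=\sum_{i=1}^r b_i\bigl(2\rho_{f(i)}+2\ell^{<i}+a_i\bigr),\qquad
D(f)=\prod_{1\le j<j'\le N}\frac{[\ell_j-\ell_{j'}+j'-j]}{[j'-j]}.
\]
Each $D(f)$ is a Laurent polynomial whose exponents have absolute value at most
$N\sum a_i$.

Moreover, if every $a_i\ge1$, then the class of this link in $\skein$ is
$\alpha^{\sum b_i}F_0$, where $F_0$ is homogeneous of degree $\sum a_i$ and
does not depend on $\alpha$.
\end{lemma}

\begin{proof}
Let $C_u$ be the operator that adds a curve of class $u$ on the outside.
Suppose that $u=(a,b)$ and $u'=(a',b')$ satisfy $a'b-ab'=1$. Then the two
curves meet once in $T$. Exchanging their levels switches one crossing, and
smoothing this crossing gives the curve of class $u+u'$. Therefore
\begin{equation}\label{e-comm}
C_uC_{u'}-C_{u'}C_u=zC_{u+u'}.
\end{equation}
The sign is the same for all such pairs, and we can check it with $u=(0,1)$ and
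$u'=(1,0)$, where $C_uC_{u'}$ produces the positive Hopf link. By the
Stern--Brocot construction, (\ref{e-comm}) determines every $C_u$ from
$C_{(1,0)}$ and $C_{(0,1)}$. These two operators are given by parts (1) and (2)
of Theorem~\ref{t-skein}. The scalar $\delta$ in part (2) cancels from any
commutator, so the final claim of the lemma follows by induction.

Now set $\alpha=q^N$. For an exponent vector $\gamma$, put
$\Delta_\gamma=\det(x_i^{\gamma_j})_{i,j\le N}$. Restrict symmetric functions
to the variables $x_1,\ldots,x_N$, and multiply by $\Delta_\rho$. This sends
$s_\lambda$ to $\Delta_{\lambda+\rho}$, or to zero if $\lambda$ has more than
$N$ rows. Define operators on monomials by
\[
W_{(a,b)}\,x^\gamma=\sum_{j=1}^N q^{b(2\gamma_j+a)}\,x_j^a\,x^\gamma .
\]
Then $C_{(1,0)}$ becomes $W_{(1,0)}$. Also $C_{(0,1)}$ becomes $W_{(0,1)}$,
since summing along each row of $\lambda$ gives
$[N]+q^Nz\sum_{x\in\lambda}q^{2c(x)}=\sum_jq^{2(\lambda_j+\rho_j)}$.

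The operators $W_u$ also satisfy (\ref{e-comm}). Indeed, the terms of the
commutator that involve two different indices $j$ cancel. The terms of
$W_uW_{u'}$ that involve a single index sum to $q^{a'b-ab'}W_{u+u'}$. Hence
$C_u$ becomes $W_u$ for every $u$.

The $W_u$ commute with permutations of the variables, and
$W_{u_r}\cdots W_{u_1}x^\rho=\sum_fq^{E(f)}x^{\rho+\ell}$. So our link is sent
to $\sum_fq^{E(f)}\Delta_{\rho+\ell}$. We now divide by $\Delta_\rho$ and
evaluate at $q^{2\rho}$. By the Vandermonde determinant,
$\Delta_{\rho+\ell}/\Delta_\rho$ takes the value $D(f)$. This quotient is
either zero or, up to sign, a Schur polynomial of degree $\sum a_i$, which
gives the bound on the exponents.
\end{proof}

\begin{example}
The knot $\link((2,3))$ is a trefoil with writhe $6$. For $N=2$ there are two
assignments. The first has $E=9$ and $D=[3]$, and the second has $E=3$ and
$D=-1$. Thus $H_2=q^9[3]-q^3$. Dividing by $\alpha^6\delta=q^{12}[2]$ gives
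$P_2=q^{-2}+q^{-6}-q^{-8}$, which is the familiar Jones polynomial of the
trefoil in the variable $q^{-2}$.
\end{example}

\section{Hardness of the HOMFLY-PT polynomial}\label{s-hard}

In this section we prove our first main result.

\begin{theorem}\label{t-hard}
Computing the \homfly\ polynomial of a $(1,1)$-knot is \#P-hard. This holds
even if the knot is given both as a $(1,1)$-word and as an instance whose width
is bounded by an absolute constant.
\end{theorem}

\subsection{Reduction overview}

For fixed $N$, the sum in Lemma~\ref{l-formula} is easy to evaluate by dynamic
programming over the possible loads. The \homfly\ polynomial, however, contains
this sum for every $N$ at once, and so we may let the number of bins grow with
the input.

If we twist the solid torus many times then the exponent $E(f)$ is dominated by
the sum of the squares of the loads. The lowest order terms then come from the
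assignments that fill all bins equally. We first show that these assignments
are hard to count. We then extract their number from the polynomial of a link,
and finally we join the components of this link into a single $(1,1)$-knot.

\subsection{From matchings to packings}

We reduce from counting perfect matchings in a bipartite graph, which is
\#P-hard \cite{valiant}. Let $\Gamma$ be such a graph, with $\nu$ vertices on
each side, $N$ edges and no isolated vertices. The following encoding is in the
style of Garey and Johnson \cite{garey}.

\begin{lemma}\label{l-packing}
In polynomial time we can find positive integers $m_1\le\cdots\le m_r$ and $B$,
all of size $O(\nu^2)$, with $r=3N$ and $\sum m_i=NB$, and with the following
properties. Call an assignment $f$ \emph{balanced} if $\sum_{f(i)=j}m_i=B$ for
every bin $j$. Then:
\begin{enumerate}
\item in a balanced assignment, each bin holds one item from each third of the
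list $m_1,\ldots,m_r$;
\item the number of balanced assignments is $N!\prod_v(\deg v-1)!$ times the
number of perfect matchings of $\Gamma$, where $v$ runs over all vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the vertices on each side $0,\ldots,\nu-1$. Put $Z=10\nu^2$ and
$B=34Z+3\nu^2+1$. We create one item for each edge, and $\deg v$ items for each
vertex $v$. One item of each vertex is \emph{marked}. Writing $\epsilon=1$ for
a marked item and $\epsilon=0$ otherwise, the sizes are
\begin{align*}
&10Z+3x+\epsilon &&\text{for a left vertex $x$,}\\
&11Z+3\nu y+1-\epsilon &&\text{for a right vertex $y$,}\\
&13Z+3\nu^2-3x-3\nu y &&\text{for an edge $xy$.}
\end{align*}
There are $N$ items of each kind, and the sizes sum to $NB$.

Each size exceeds its leading multiple of $Z$ by between $0$ and $3\nu^2$. A
bin of total size $B$ must therefore hold exactly three items, with leading
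coefficients that sum to $34$. So it holds one item of each kind, which
proves~(1).

Suppose that these items belong to the left vertex $x$, the right vertex $y$
and the edge $x'y'$, and that the first two have marks $\epsilon$ and
$\epsilon'$. Their total is
$B+(\epsilon-\epsilon')+3(x-x')+3\nu(y-y')$. This equals $B$ precisely when
$\epsilon=\epsilon'$, $x=x'$ and $y=y'$. So each bin holds an edge together
with items of its two ends, and these are either both marked or both unmarked.
The edges with marked ends form a perfect matching. Given this matching, there
are $N!$ ways to place the edges and $\prod_v(\deg v-1)!$ ways to place the
unmarked items.
\end{proof}

\subsection{From packings to links}\label{ss-links}

For an integer $t\ge1$, define
\[
a_i=Nm_i,\qquad b_i=ta_i+1,\qquad
\link_t=\link\bigl((a_1,b_1),\ldots,(a_r,b_r)\bigr),
\]
and put $M=\sum a_i$. Substituting into Lemma~\ref{l-formula} gives
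\begin{equation}\label{e-twisted}
H_N(\link_t)=\sum_f q^{\,tG(f)+E_0(f)}D(f),
\end{equation}
where $G(f)=\sum_j(2\rho_j\ell_j+\ell_j^2)$ and
$E_0(f)=\sum_i(2\rho_{f(i)}+2\ell^{<i}+a_i)$. None of $G$, $E_0$ or $D$ depends
on $t$.

\begin{lemma}\label{l-ground}
There are integers $G_*$ and $E_*$, computable in polynomial time, such that
every balanced assignment has $G(f)=G_*$, $E_0(f)=E_*$ and $D(f)=1$, and every
other assignment has $G(f)\ge G_*+1$.
\end{lemma}

\begin{proof}
Write $\ell_j=NB+d_j$. Since $\sum d_j=\sum\rho_j=0$, we have
\[
G(f)=N^3B^2+\sum_j d_j(d_j+2\rho_j).
\]
Each $d_j$ is a multiple of $N$, and $|2\rho_j|<N$. So each summand is a
positive integer unless $d_j=0$, and we can take $G_*=N^3B^2$.

If $f$ is balanced then all loads are equal, and so $D(f)=1$. Let $M_1$ and
$M_2$ be the sums of the $a_i$ over the first and second thirds of the list. By
Lemma~\ref{l-packing}(1) we have $\sum_i\rho_{f(i)}=0$ and
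$\sum_i\ell^{<i}=2M_1+M_2$. Hence we can take $E_*=M+4M_1+2M_2$.
\end{proof}

\begin{lemma}\label{l-read}
For a suitable $t$ of polynomial size, the number of perfect matchings of
$\Gamma$ can be computed in polynomial time from $P(\link_t)$.
\end{lemma}

\begin{proof}
The writhe of $\link_t$ is $\sum_ia_ib_i+2\sum_{i<i'}a_ib_{i'}$, so
$P(\link_t)$ gives us $H_N(\link_t)$. Put $C=r(N+2M)+NM$. Every exponent in
$q^{E_0(f)}D(f)$ has absolute value at most $C$. Take $t=2C+1$. By
Lemma~\ref{l-ground}, an unbalanced assignment contributes to
(\ref{e-twisted}) only in degrees greater than $tG_*+C$. So the coefficient of
$q^{tG_*+E_*}$ is the number of balanced assignments, and we finish with
Lemma~\ref{l-packing}(2).
\end{proof}

\begin{corollary}\label{c-algebraic}
Computing the \homfly\ polynomial is \#P-hard for links of plane curve
singularities, given as instances of bounded width.
\end{corollary}

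\begin{proof}
Consider the curve $\prod_i(y^{a_i}-i\,x^{b_i})=0$ in $\mathbb{C}^2$. For small
$\varepsilon$, its $i$th branch meets $|x|=\varepsilon$ in a curve of class
$(a_i,b_i)$ on the torus $|y|=i^{1/a_i}\varepsilon^{t+1/a_i}$. These radii
increase with $i$, because $a_1\le\cdots\le a_r$. So the link of the
singularity at the origin is $\link_t$. It has a word of genus one, girth two
and polynomial length, and we apply Lemmas~\ref{l-blocks} and~\ref{l-read}.
\end{proof}

\subsection{From links to knots}

It remains to merge the components of $\link_t$ without losing its polynomial.

\begin{proof}[Proof of Theorem~\ref{t-hard}]
Write $\link_t$ as a stack of the closed braids
$\beta_{u_1},\ldots,\beta_{u_r}$, where $u_i=(a_i,b_i)$. Between consecutive
braids there is a tangle $U$, which consists of a cap followed by a cup. Let
$\tau_j$ be the tangle that consists of two oppositely oriented strands with
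$j$ full twists, with all crossings positive. Replace each of the $r-1$ copies
of $U$ with $\tau_j$, and call the result $K_j$. This is a single two-strand
braid closed by one cup and one cap, so it is given by a $(1,1)$-word.

Switching a crossing of $\tau_j$ gives $\tau_{j-1}$, and smoothing it gives
$U$. Thus (\ref{e-skein}) says that
$\alpha\tau_j-\alpha^{-1}\tau_{j-1}=zU$ inside any link. Solving this
recurrence, we obtain
\[
\delta\,\tau_j=U+\alpha^{-2j}(\delta\,\tau_0-U).
\]
We expand all $r-1$ twist regions in this way, which gives
\[
\delta^{r-1}P(K_j)=P(\link_t)+\sum_{i=1}^{r-1}\alpha^{-2ij}Q_i .
\]
Here each $Q_i$ is independent of $j$. It is an integer combination of terms
$\delta^eP(\link')$ with $0\le e<r$, where $\link'$ is obtained from $\link_t$
by replacing some copies of $U$ with $\tau_0$.

All of these links $\link'$, and $\link_t$ itself, have diagrams with at most
$n_0$ crossings, for some polynomially bounded $n_0$ that we can compute. So
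the exponents of $\alpha$ in $P(\link_t)$ and in each $Q_i$ have absolute value
at most $J=4n_0+r$. Take $j=J+1$. Then $P(\link_t)$ consists of exactly those
terms of $\delta^{r-1}P(K_j)$ in which the exponent of $\alpha$ is at least
$-J$.

By Lemma~\ref{l-read}, the single polynomial $P(K_j)$ therefore gives the
number of perfect matchings of $\Gamma$. The word for $K_j$ has polynomial
length, and Lemma~\ref{l-blocks} converts it into an instance of bounded width.
\end{proof}

\section{An algorithm for the Jones polynomial}\label{s-alg}

We now turn to our second main result.

\begin{theorem}\label{t-alg}
Fix $N\ge2$. Given an instance of width $k\ge1$, with $n\ge2$ crossings and
triangulation $\tri$, we can compute the $\sln$ polynomial in time
$n^{O(k)}\cdot\poly(|\tri|)$. In particular, this holds for the Jones
polynomial.
\end{theorem}

The link itself may have no diagram of small treewidth. However, we will see
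that it has a \emph{surgery presentation} with a narrow diagram. At a root of
unity, the $\sln$ polynomial can be evaluated on any surgery presentation, and
one root of large order is enough to determine the whole polynomial.

\subsection{A narrow surgery presentation}

\begin{lemma}\label{l-chainmail}
In time $2^{O(k)}\cdot\poly(|\tri|)$ we can build a diagram of a framed link
$\link'\cup\surg$ with the following properties.
\begin{enumerate}
\item Surgery on $\surg$ gives a connected sum of copies of $S^1\times S^2$ (or
$S^3$), in which $\link'$ lies in a ball and is a copy of $\link$.
\item The diagram is assembled in $\poly(|\tri|)$ steps. Each step creates a
cup, places two earlier tangles side by side, or adds a crossing or cap on top
of an earlier tangle. Every tangle has $O(k)$ ends, all at the top.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the complement of an open regular neighbourhood of the 1-skeleton of
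$\tri$. This is a handlebody, made of truncated tetrahedra glued along
hexagons. Let $\surg_2\subset\partial X$ consist of one meridian around each
edge of $\tri$, framed by $\partial X$. Attaching 2-handles to $X$ along
$\surg_2$ gives a manifold $X^+$, which is $S^3$ with a ball removed at each
vertex.

Push each edge of $\link$ sideways onto $\partial X$, within one tetrahedron.
At each vertex of $\link$, join the two loose ends by a simple path in
$\partial X$. Choose this path to lie on the small sphere around the vertex,
and to visit each triangle of that sphere at most once. This does not change
the link type, since a simple arc on the boundary of a ball is unknotted. Push
the result slightly into $X$, frame it using $\partial X$, and call it
$\link'$. Each truncated tetrahedron now meets $\link'\cup\surg_2$ in one of
finitely many framed tangles.

Next we embed $X$ afresh in $S^3$, preserving orientation. Compute a nice tree
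decomposition of the dual graph with width $O(k)$ \cite{cygan}. At each bag we
embed, in a half-space, the truncated tetrahedra that have been forgotten at or
below that bag, with their unglued hexagons at the top. When a tetrahedron is
forgotten we place it alongside the others, and at a join bag we place the two
embeddings side by side. We then permute and rotate the hexagons at the top,
and join those that are to be glued. Every hexagon that remains unglued belongs
to a tetrahedron in the current bag, so there are $O(k)$ of them, and each
carries $O(1)$ strands.

Fix a spanning tree of the dual graph. Around each glued hexagon that is not in
this tree, add a small zero-framed circle just outside $X$. Call these circles
$\surg_1$, and put $\surg=\surg_1\cup\surg_2$. Property~(2) holds by
construction.

For (1), first perform surgery on the unlink $\surg_1$. The result contains one
sphere for each circle of $\surg_1$, which meets $X$ in the corresponding
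hexagon. Cutting along these spheres leaves a punctured 3-sphere. In it, $X$
has become a ball that meets each boundary sphere in one disc, and so the
complement of $X$ has also become a ball. Therefore, before cutting, the
complement of $X$ is a handlebody with the same complete system of meridians as
$X$. In other words, surgery on $\surg_1$ gives the double of $X$.

Surgery on $\surg_2$ with the surface framing now attaches 2-handles to both
halves, which gives the double of $X^+$. This is a connected sum of copies of
$S^1\times S^2$. The link $\link'$ is a copy of $\link$ in the punctured sphere
$X^+$, and so it lies in a ball.
\end{proof}

\subsection{Running the algorithm}

We use the following form of the Reshetikhin--Turaev construction
\cite{rt,bakalov}. Let $\kappa>N$ and $\zeta=e^{\pi i/\kappa}$. The irreducible
$U_q(\sln)$-modules $V_\lambda$ with $\lambda_1-\lambda_N\le\kappa-N$ give a
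modular category at $q=\zeta$. Let $\Omega$ be their formal sum, weighted by
quantum dimension. Write $I(\link',\surg)$ for the invariant of
$\link'\cup\surg$ at $q=\zeta$, with $\link'$ coloured by the vector
representation and $\surg$ coloured by $\Omega$. In the situation of
Lemma~\ref{l-chainmail}(1), invariance under Kirby moves shows that
$I(\emptyset,\surg)\ne0$ and
\begin{equation}\label{e-rt}
\frac{I(\link',\surg)}{I(\emptyset,\surg)}
=\Bigl(q^{(N-1/N)w}\,[N]\,P_N(\link)\Bigr)\Big|_{q=\zeta}\,,
\end{equation}
where $w$ is the writhe of $\link'$ after the surgery.

\begin{algorithm}\label{a-jones}
Given an instance as in Theorem~\ref{t-alg}:
\begin{enumerate}
\item Build $\link'\cup\surg$ using Lemma~\ref{l-chainmail}. Choose a prime
$\kappa>8Nn+2$ with $\kappa=O(n)$.
\item Compute $I(\link',\surg)$ and $I(\emptyset,\surg)$ by following the
assembly of the diagram, storing one vector for each tangle. To realise
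$\Omega$, colour $\surg$ by $Y=\bigoplus V_\lambda$, and insert once on each
component the operator that multiplies each $V_\lambda$ by its quantum
dimension.
\item Let $Q$ be the linking matrix of $\surg$, and let $v$ list the linking
numbers of $\link'$ with the components of $\surg$. Solve $Qx=v$, and subtract
$x\cdot v$ from the writhe of $\link'$ in the diagram to obtain $w$.
\item Use (\ref{e-rt}) to find $P_N(\link)$ at $q=\zeta$. Express this number as
a rational combination of $\zeta^{-4Nn},\ldots,\zeta^{4Nn}$, and output the
coefficients.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{t-alg}]
The system in step~3 has a solution because $\link'$ is null-homologous after
the surgery, and the correction $x\cdot v$ is the usual formula for the change
in linking numbers under surgery. The number $\zeta$ has degree $\kappa-1$ over
$\mathbb{Q}$, so the powers in step~4 are linearly independent. Since the
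exponents of $P_N(\link)$ have absolute value at most $4Nn$, the output is
correct.

It remains to bound the time for step~2. As $N$ is fixed, $Y$ has dimension
$\kappa^{O(1)}$. Its braiding and duality matrices for generic $q$ can be
written down in time $\kappa^{O(1)}$, using Gelfand--Tsetlin bases and the
product formula for the universal $R$-matrix \cite[Chapters~7--8]{klimyk}. We
clear a common denominator, and work with integer Laurent polynomials in
$q^{1/N}$. Each stored vector has $\kappa^{O(k)}$ entries. Each entry is a sum
of at most $\kappa^{\poly(|\tri|)}$ products of $\poly(|\tri|)$ matrix entries,
so it has polynomial degree and polynomial bit length. At the end we divide out
the denominators, which leaves a Laurent polynomial, and only then do we set
$q=\zeta$. The total time is $n^{O(k)}\cdot\poly(|\tri|)$.
\end{proof}

Combining this with Lemma~\ref{l-blocks} and Theorem~\ref{t-hard} gives the
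promised separation.

\begin{corollary}
For knots given by $(1,1)$-words, the Jones polynomial and each fixed $\sln$
polynomial can be computed in polynomial time, whereas the \homfly\ polynomial
is \#P-hard.
\end{corollary}

\subsection{The exponent cannot be fixed}

In Section~\ref{s-hard}, a single torus carried many bins. For the Jones
polynomial we can instead use one handle for each bin.

\begin{theorem}\label{t-w1}
If computing the Jones polynomial is fixed-parameter tractable in the width of
the instance, then $\mathrm{FPT}=\mathrm{W}[1]$.
\end{theorem}

We work with the Kauffman bracket in the variable $A$, with loop value
$d=-A^2-A^{-2}$. For $p\ge1$, let $e_p$ be the core of $V$ coloured by the
Jones--Wenzl projector on $p-1$ strands, so that $e_1$ is the empty link. Put
$e_0=0$ and $e_{-p}=-e_p$. The bracket of $e_p$ in $S^3$ is
$(-1)^{p-1}(A^{2p}-A^{-2p})/(A^2-A^{-2})$. The analogue of
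Lemma~\ref{l-formula} is due to Frohman and Gelca \cite{frohman,gelca}: adding
a curve of class $(a,b)$ acts by
\begin{equation}\label{e-fg}
e_p\mapsto(-1)^b\bigl(A^{b(2p+a)}e_{p+a}+A^{-b(2p-a)}e_{p-a}\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t-w1}]
Let $m_1,\ldots,m_r$ be positive integers written in unary, with sum $S=gB$. It
is W[1]-hard in the parameter $g$ to decide whether they can be assigned to $g$
bins, each of total size $B$ \cite{jkms}. (To pass from bin packing to this
exact version, pad with items of size one.) Again we call such assignments
balanced. Put
\[
K=15S(g+r),\qquad a_0=2KS,\qquad a_i=Km_i\quad(1\le i\le r),
\]
and let $u_i=(a_i,a_i+1)$ for $0\le i\le r$.

\smallskip
\noindent\emph{The links.}
View the Heegaard surface $\Sigma$ of genus $g$ as a connected sum of $g$
standard tori, and cut its collar into slabs numbered $0,\ldots,r$. In slab $0$
we place a curve of class $u_0$ in each of the $g$ tori. In slab $i\ge1$ we
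place two discs, one at the bottom and one at the top, joined by $g+1$
ascending bands. Band $0$ is vertical. Band $j\ge1$ travels to the $j$th torus,
runs once along the curve of class $u_i$, and returns by the same route. We
frame it so that the annulus formed by bands $0$ and $j$ is isotopic in the
slab to a flat annulus along that curve.

Our link consists of the curves in slab $0$ and the boundaries of these ribbon
surfaces, with $j_0$ extra half twists in every band $0$, and $j_1$ extra half
twists in every other band. It has a word of genus $g$ and girth $O(g)$, whose
length is polynomial in $S+j_0+j_1$ up to a factor depending only on $g$. By
Lemma~\ref{l-blocks}, it gives an instance whose width is bounded by a
computable function of $g$.

\smallskip
\noindent\emph{Choosing one band.}
In the bracket, $j$ half twists in a band equal $A^j(1+yU)$, where $U$ cuts the
band and $y=((-A^{-4})^j-1)/d$. After removing a power of $A$, the bracket of
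our link is therefore a polynomial in two such variables $y_0$ and $y_1$, of
degrees at most $r$ and $rg$. We find this polynomial by interpolation, using
polynomially many pairs $(j_0,j_1)$.

Now set $y_0=-1/d$, which places a Jones--Wenzl projector on every band $0$,
and let $\Phi$ be the coefficient of $y_1^{r(g-1)}$. This coefficient collects
the terms in which exactly $r$ of the other bands remain uncut. If they are all
cut in some slab, then the projector is capped off and the term vanishes. So
exactly one band $f(i)$ survives in each slab $i\ge1$. That slab then
contributes $\gamma_i^2-1$ in the torus numbered $f(i)$, where $\gamma_i$ is
the curve of class $u_i$. The links in different tori are split from each
other, so their brackets multiply.

\smallskip
\noindent\emph{Reading the answer.}
By (\ref{e-fg}), the curve $\gamma_0$ sends $e_1$ to a sum of two terms
$-A^{p^2-1\pm(p+1)}e_p$, with $p=1\pm a_0$. Likewise $\gamma_i^2-1$ sends $e_p$
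to $e_p$ plus two terms $A^{p'^2-p^2\pm2(p+p')}e_{p'}$, with $p'=p\pm2a_i$. So
each term of $\Phi$ is specified by the assignment $f$, a sign $\sigma_j$ for
each torus, and a number $\epsilon_i\in\{0,\pm1\}$ for each item. The $j$th
torus finishes with the colour
\[
p_j=1+2K\sigma_j(S-\ell_j),\qquad\text{where }
\ell_j=\sum_{f(i)=j}\epsilon_im_i .
\]
Every intermediate colour has absolute value at most $5KS$, and the squares in
the exponents telescope. It follows that every exponent of $A$ in this term
differs from $4K^2\sum_j(S-\ell_j)^2$ by at most $28KS(g+r)<2K^2$.

We have $\sum_j(S-\ell_j)\ge g(S-B)$. Hence
$\sum_j(S-\ell_j)^2\ge g(S-B)^2$, with equality precisely when every
$\ell_j=B$. This happens precisely when $f$ is balanced and every
$\epsilon_i=1$. These terms therefore make up exactly the part of $\Phi$ with
exponents less than $4K^2g(S-B)^2+2K^2$.

Evaluate this part at $A=1$. The bracket of $e_{p_j}$ becomes $p_j$, and
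summing over $\sigma_j$ gives $2$. So we obtain $(-2)^g$ times the number of
balanced assignments, which solves the packing problem.
\end{proof}

\section{Evaluations at a fixed point}

We can now show that, away from roots of unity, the $\sln$ polynomials account
for all of the tractable evaluations.

\begin{theorem}\label{t-points}
Fix non-zero algebraic numbers $\alpha$ and $q$, where $q$ is not a root of
unity. Consider the problem of evaluating the \homfly\ polynomial at
$(\alpha,q-q^{-1})$.
\begin{enumerate}
\item If $\alpha=\pm q^N$ for some integer $N$, then the problem can be solved
in polynomial time for each fixed width.
\item Otherwise it is \#P-hard for instances whose width is bounded by an
absolute constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Negating $\alpha$ or $z$ changes $P$ only by a sign that depends on the number
of components. So in case (1) we may assume that $\alpha=q^N$ with $N\ge0$. For
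$N=0$ we have the Conway polynomial, which is a determinant. For $N=1$ the
value is always $1$, and for $N\ge2$ we use Theorem~\ref{t-alg}.

In case (2), let $N$, $M$ and $\link_t$ be as in Section~\ref{ss-links}. All
arithmetic takes place in a fixed number field. Since $q$ is not a root of
unity, each interpolation below is a non-singular Vandermonde system of
polynomial size.

It is enough to compute the number $H_N(\link_t)$, at our fixed $q$, in time
polynomial in $t$ and the size of $\Gamma$. Indeed, interpolating
(\ref{e-twisted}) over $t=1,2,\ldots$ then gives the coefficient of $q^{tG_*}$.
By Lemma~\ref{l-ground}, this is $q^{E_*}$ times the number of balanced
assignments.

\smallskip
\noindent\emph{Changing the value of $\alpha$.}
Let $F\in\skein$ be the class of $\link_t$ at our fixed $\alpha$ and $q$. By
Lemma~\ref{l-formula}, it is homogeneous of degree $M$, and
\[
F(q^{2\rho})=(\alpha q^{-N})^{\sum b_i}\,H_N(\link_t).
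\]
Let $\mu$ be the rectangle with $N$ rows and $R$ columns, and put
$y=\alpha q^{2R-N}$. Summing the geometric series in Theorem~\ref{t-skein}(5)
gives
\[
\phi_\mu(p_j)=y^j\,p_j(q^{2\rho})+(\text{a number that does not depend on }R).
\]
So $\phi_\mu(F)$ is a polynomial in $y$ of degree at most $M$, in which the
coefficient of $y^M$ is $F(q^{2\rho})$. Because $\alpha^2$ is not a power of
$q^2$, Theorem~\ref{t-skein}(4) shows that $H(s_\mu)\ne0$. It is therefore
enough to compute $\langle F,s_\mu\rangle$ for $R=1,\ldots,M+1$, and then
interpolate.

\smallskip
\noindent\emph{Simulating the rectangle.}
Let $\Psi\in\skein$ be the class of the curve $(R,1)$. By Lemma~\ref{l-formula},
applied with a single bin, the coefficient of $s_{(R)}$ in $\Psi$ is
$\alpha q^{R-1}$. For integers $j,j'\ge0$, the number
\[
\Xi(j,j')=\bigl\langle F,\ \theta^{j'}\bigl((\theta^j\Psi)^N\bigr)\bigr\rangle
\]
is the value of $H$ on an actual link. This link consists of $\link_t$ in $V$,
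together with $N$ parallel twisted cables in the complementary solid torus. It
has a diagram of polynomial size. It can also be assembled in a tree pattern
from polynomially many blocks of the following kinds: solid tori, letters of
genus one and girth two, mapping cylinders of Dehn twists on the torus, and
copies of a pair of pants times a circle. By Lemma~\ref{l-blocks} it is an
instance of bounded width, and so our oracle gives us $\Xi(j,j')$.

Expand each of the $N$ factors $\Psi$ into Schur functions
$s_{\lambda^1},\ldots,s_{\lambda^N}$, and expand their product into Schur
functions $s_\eta$. By Theorem~\ref{t-skein}(3),
\[
\Xi(j,j')=\alpha^{NR(j+j')}\sum_{e,e'}q^{2je+2j'e'}\,\Xi_{e,e'},
\]
where $\Xi_{e,e'}$ collects the terms with $\sum_ic(\lambda^i)=e$ and
$c(\eta)=e'$. We find every $\Xi_{e,e'}$ by interpolation.

The function $c$ is strictly increasing in the dominance order. So
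$e=N\binom{R}{2}$ forces every $\lambda^i$ to be the single row $(R)$. Every
constituent of $s_{(R)}^N$ dominates $\mu$, and $\mu$ itself occurs once. For
this $e$, and for $e'=c(\mu)$, we therefore have
\[
\Xi_{e,e'}=(\alpha q^{R-1})^N\langle F,s_\mu\rangle .
\]
This gives $\langle F,s_\mu\rangle$, and completes the reduction.
\end{proof}

\end{document}
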